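# The Betti numbers of rank three parabolic Higgs moduli spaces by a direct count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formulas of García-Prada, Gothen and Muñoz for the Poincaré polynomials of the moduli spaces of rank three parabolic Higgs bundles. It covers every genus, every degree and all generic weights, with fixed or non-fixed determinant. Two elementary facts about destabilising subbundles reduce the count of torus-fixed points over a finite field to geometric series.

## 1. Introduction

Let $X$ be a smooth connected projective complex curve of genus $g\ge0$, with canonical bundle $K$. Let $D=p_1+\dots+p_n$ be a sum of $n\ge1$ distinct points. A rank three parabolic Higgs bundle consists of a vector bundle $E$, full flags
$$E_p=E_p^1\supset E_p^2\supset E_p^3\supset E_p^4=0\qquad(p\in D),$$
and a map $\Phi:E\to E\otimes K(D)$ whose residue sends $E_p^i$ into $E_p^{i+1}$.

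Fix the degree $\Delta$ and weights $0\le\alpha_1(p)<\alpha_2(p)<\alpha_3(p)<1$. Assume that the weights are *generic*, meaning that every semistable object is stable. Let $M$ be the moduli space. For a line bundle $\Lambda$ of degree $\Delta$, let $M^\Lambda\subset M$ be the locus where $\det E\cong\Lambda$ and $\operatorname{tr}\Phi=0$.

Put $\kappa=2g-2+n$ and
$$z=t^2,\qquad Z(x)=\frac{(1+tx)^{2g}}{(1-x)(1-zx)},\qquad H=\frac{(1+t)^{2g}}{1-z}.\tag{1}$$
With $\pi=(1+z)(1+z+z^2)$, define
$$A=[x^{\kappa-1}y^{\kappa}]\ \frac{z^{4g-3+n}\,Z(x)Z(y)\,(1+2zx+2zy+z^2xy)^n}{(1-zx^2/y)(1-zy^2/x)},$$

$$\begin{aligned}B=[x^\kappa]\ HZ(x)\bigg(&\frac{z^{4g-4+n}(x+x^2)(1+2z+2zx+z^2x)^n}{(1-zx^2)(1-x/z)}\\&-\frac{z^{3g-3}(z^2x+z^4x^2)(1+2z+2z^2x+z^3x)^n}{(1-z^4x^2)(1-z^2x)}\bigg),\end{aligned}$$

$$C=\pi^n\left(Z(z)Z(z^2)-HZ(z)\,\frac{z^{2g-1}(1+z)}{1-z^3}+H^2\,\frac{z^{3g-1}}{(1-z^2)^2}\right).$$
Brackets extract a coefficient, after each factor $1/(1-m)$ involving $x$ or $y$ has been expanded as $\sum_{j\ge0} m^j$.

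**Theorem** (García-Prada–Gothen–Muñoz). *The Poincaré polynomials are*
$$P_t(M)=(1+t)^{2g}(A+B+C),$$
$$P_t(M^\Lambda)=A+B+C+2\cdot6^{n-1}(3^{2g}-1)\,t^{12g-12+6n}(1+t)^{4g-4}.$$

These are Theorems 11.1 and 12.20 of [GGM], term by term. To obtain the form printed there, substitute $x=u^2v$, $y=uv^2$ in $A$, and write one factor $\pi$ of $C$ as $(1-z^2)(1-z^3)/(1-z)^2$.

### Previous work

The proof in [GGM] follows the Morse theory of Hitchin [Hi] and Gothen [Go]. It develops the deformation theory of parabolic triples and relates their moduli spaces by flips. It also uses Holla's formula for parabolic bundles [Ho] and Thaddeus's theorem on variation of weights [Th].

García-Prada, Heinloth and Schmitt [GHS] later computed classes of fixed loci in the non-parabolic case by removing Harder–Narasimhan strata from stacks of chains. Do [Do] gave a parabolic algorithm in any rank, using wall-crossing for chains. Mellit [Me] proved a formula of a different shape for non-fixed determinant in any rank, using Macdonald polynomials and counts of bundles with nilpotent endomorphisms. Gothen and Oliveira [GO] computed the extra fixed-determinant term for arbitrary generic weights.

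### What is new

The contribution here is the proof, which has three main ingredients.

* If a rank three parabolic bundle has $l$ destabilising line subbundles and $f$ destabilising rank two subbundles, then the indicator function of stability is $(1-l)(1-f)$. This replaces the Harder–Narasimhan recursion and Holla's formula.
* The fixed points with a rank two summand are counted by one subtraction. This replaces the theory of parabolic triples and their flips.
* One identity, (7) below, evaluates the sums for all types of fixed point. It gives the published expressions directly, for both determinant conventions.

No Morse index is computed, and no result of [GGM], [Ho], [GHS], [Do] or [Me] is used.

Several ideas are borrowed. Point counting comes from [HN], the half-dimension argument of §3.2 from [HT], and the subtraction of unstable chains from [GHS]. Lemma 1 is the counting form of Thaddeus's argument [Th], and needs none of its birational geometry. Alternating sums over flags that detect stability are well known (see [Re]); Lemma 2 observes that in rank three the sum factors.

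## 2. Preliminaries

### 2.1. Parabolic bundles

A *parabolic bundle* is a vector bundle $U$ with filtrations $U_p=U_p^1\supseteq\dots\supseteq U_p^4=0$ for $p\in D$. The *label* $i$ occurs at $p$ with multiplicity $\dim U_p^i/U_p^{i+1}$. The *class* of $U$ consists of its degree and its labels. Subbundles and quotients carry the induced filtrations.

The parabolic degree is $\deg U$ plus the sum of the weights of all its labels. Put
$$\delta(U)=\operatorname{pardeg}U-\tfrac13\operatorname{rk}U\cdot\operatorname{pardeg}E,$$
and call $U$ *positive* if $\delta(U)>0$. The function $\delta$ is additive and $\delta(E)=0$. A Higgs bundle with $\delta=0$ is stable (semistable) if $\delta<0$ ($\delta\le0$) on all proper nonzero $\Phi$-invariant subbundles. A maximal destabilising subobject is unique, so it descends to any perfect field of definition and respects any grading.

If $U\to V$ preserves filtrations and is generically bijective, then
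$$\delta(U)\le\delta(V).\tag{2}$$
Indeed, $\operatorname{pardeg}U=n\operatorname{rk}U+\int_0^1\deg U_s\,ds$, where $U_s\subset U$ is the sheaf of sections whose value at each $p$ lies in the part of weight $\ge s$, and $U_s$ injects into $V_s$.

Let $\mathcal P(V,U)$ be the sheaf of filtration-preserving maps $V\to U$. Let $\mathcal S(V,U)$ be the sheaf of maps $V\to U\otimes K(D)$ whose residues send $V_p^i$ into $U_p^{i+1}$. The trace pairing gives $\mathcal S(U,V)=\mathcal P(V,U)^\vee\otimes K$. Riemann–Roch gives
$$-\chi(\mathcal P(V,U))=\operatorname{rk}U\deg V-\operatorname{rk}V\deg U+(g-1)\operatorname{rk}U\operatorname{rk}V+\nu,\tag{3}$$
where $\nu$ counts the pairs $i<j$ formed by a label $i$ of $U$ and a label $j$ of $V$ at the same point.

For Higgs bundles $U,V$, let $\mathcal C(V,U)$ be the complex $\mathcal P(V,U)\to\mathcal S(V,U)$ in degrees $0,1$, with differential $s\mapsto s\Phi_V-\Phi_Us$. Serre duality gives
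$$\mathbb H^1(\mathcal C(V,U))\cong\mathbb H^1(\mathcal C(U,V))^*.\tag{4}$$

### 2.2. Counting extensions

Over a finite field $k$ with $q$ elements, the *mass* of a collection of objects is $\sum1/|\operatorname{Aut}|$, summed over isomorphism classes.

Extensions of parabolic bundles split locally. Čech cocycles therefore show that Higgs extensions $0\to U\to E\to V\to0$ are classified by $\mathbb H^1(\mathcal C(V,U))$, with automorphism group $\mathbb H^0(\mathcal C(V,U))$. Hence the objects equipped with a subobject isomorphic to $U$, with quotient isomorphic to $V$, have mass
$$\frac{|\mathbb H^1|}{|\mathbb H^0|\,|\operatorname{Aut}U|\,|\operatorname{Aut}V|}.\tag{5}$$
For bundles without Higgs field, use $\mathcal P(V,U)$ alone, so that $|\mathbb H^1|/|\mathbb H^0|=q^{-\chi(\mathcal P(V,U))}$. For graded Higgs bundles, in which $\Phi$ has degree one, use the degree zero part of $\mathcal P$ and the degree one part of $\mathcal S$.

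### 2.3. Results quoted

Put $N=8g-8+3n$. We use four general results. The last two already underlie Holla's formula.

**(a) Moduli spaces** [Y1, Y2]. The spaces $M$ and $M^\Lambda$ are smooth and quasi-projective, of dimensions $2(N+g)$ and $2N$ if nonempty. Their tangent spaces are $\mathbb H^1$ of $\mathcal C(E,E)$ and of its trace-free part. The characteristic polynomial map is proper. Semistable objects form bounded families, and the construction works over finitely generated base rings. (The statements about $M^\Lambda$ follow from those about $M$ through the finite étale cover $M^\Lambda\times T^*\mathrm{Jac}\,X\to M$.)

**(b) Białynicki-Birula decomposition** [BB; HR, §1]. Let $\mathbb C^*$ act on a smooth quasi-projective variety $Y$. Suppose that the fixed locus is projective and that all limits as $\lambda\to0$ exist. Then $Y$ is a disjoint union of affine-space bundles $Y_i$ over the smooth fixed components $F_i$. The rank of $Y_i$ is the number of positive tangent weights, and
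$$P_t(Y)=\sum_it^{2\operatorname{codim}Y_i}P_t(F_i).$$

**(c) Weil conjectures** [De; Ro, Ch. 9]. The point counts of a smooth projective variety over $k$ are given by the Lefschetz trace formula, and the Frobenius eigenvalues on $H^i$ have absolute value $q^{i/2}$. For a curve, summing over effective divisors $R$,
$$\zeta(x)=\sum_Rx^{\deg R}=\frac{\prod_{i=1}^{2g}(1-\omega_ix)}{(1-x)(1-qx)},\qquad J:=|\operatorname{Pic}^0(k)|=\prod_{i=1}^{2g}(1-\omega_i).$$
If $\psi$ is a finite order character of $\operatorname{Pic}(k)$ that is nontrivial on $\operatorname{Pic}^0(k)$, then
$$\mathcal L_\psi(x)=\sum_R\psi(R)x^{\deg R}=\prod_{i=1}^{2g-2}(1-\omega_{\psi,i}x).$$
All the $\omega$'s have absolute value $q^{1/2}$. Over the degree $m$ extension of $k$, with $\psi$ composed with the norm, they are replaced by their $m$-th powers.

**(d) Siegel's formula** [HN, DR]. The vector bundles of rank $r$ with determinant in a given isomorphism class have mass
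$$\frac{q^{(r^2-1)(g-1)}}{q-1}\,\zeta(q^{-2})\cdots\zeta(q^{-r}).$$

## 3. Reduction to a count with small weights

Let $Y$ be $M$ or $M^\Lambda$. Write $2N_Y$ for its dimension and $F$ for the fixed locus of the action $\Phi\mapsto\lambda\Phi$.

### 3.1. Degree and walls

The flag at $p_1$ is equivalent to a chain of lattices $E=E^1\supset E^2\supset\cdots$ with $E^{i+3}=E^i(-p_1)$. The condition on $\Phi$ there is $\Phi(E^i)\subset E^{i+1}\otimes K(D)$. Renumber the chain to start at $E^2$, and use the weights $(0,\alpha_3-\alpha_2,1+\alpha_1-\alpha_2)$ at $p_1$. This invertible operation lowers $\Delta$ by one, twists the determinant by $\mathcal O(-p_1)$, and preserves $\delta$ on subbundles. So we may assume $\Delta=1$.

Stability depends only on the signs of $\delta$ on rank one classes, since a rank two subbundle has a rank one quotient. Each rank one class $\gamma$ defines a *wall* $\delta(\gamma)=0$ in the convex set of weights, and only finitely many walls meet this set. The coefficient of $\alpha_i(p)$ in $\delta(\gamma)$ is $2/3$ if $i$ is the label of $\gamma$ at $p$, and $-1/3$ otherwise. Hence distinct classes define distinct walls.

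For $\alpha'$ close to $\alpha$, $\alpha$-stability implies $\alpha'$-stability, which implies $\alpha$-semistability. A small perturbation of generic weights therefore leaves $Y$ unchanged. So we may assume that the weights are rational and lie on no wall.

Call weights *small* if their total sum is less than $1/3$. When $3\nmid\Delta$, small weights lie on no wall, and stability is the ordinary slope condition on invariant subbundles.

### 3.2. Localisation

Properness of the characteristic polynomial map gives the hypotheses of (b). The nondegenerate form (4) on $TY$ pairs the two terms of $\mathcal C(E,E)$, and scaling acts on these terms by $1$ and $\lambda$. At a fixed point the form therefore pairs weight $i$ with weight $1-i$, so exactly $N_Y$ weights are positive.

Thus every $Y_i\to F_i$ has rank $N_Y$, and $\operatorname{codim}Y_i=N_Y-\dim F_i$. Poincaré duality on the $F_i$ gives
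$$P_t(Y)=t^{2N_Y}P_{1/t}(F).$$

### 3.3. Finite fields

Spread out $X$, $D$, $\Lambda$, the moduli spaces and their decompositions over a finitely generated subring of $\mathbb C$ containing $1/3$, with the fixed loci smooth and projective. Do this both for the given weights and for one choice of small weights. Enlarge the ring so that the 3-torsion points of the Jacobian are defined over it, as are cube roots of $\Lambda(-p_1)$ and of all $\mathcal O(p_i-p_1)$.

Specialise to a finite residue field $k_1$. Let $k$ be its extension of degree $m$, and put $q=|k|$. Stable objects have automorphism group $\mathbb G_m$. By Lang's theorem, $Y(k)$ is thus the set of isomorphism classes of stable objects over $k$, and $|Y(k)|$ is $q-1$ times their mass. Also $|Y(k)|=q^{N_Y}|F(k)|$.

Regard all counts as functions of $m$. The functions $m\mapsto\lambda^m$, for $\lambda\in\mathbb C^*$, are linearly independent. Hence the rule
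$$\sigma(\lambda^m)=(-t)^{-i}\quad\text{if }|\lambda|=|k_1|^{i/2},\ i\in\mathbb Z,$$
defines a ring homomorphism on the span of the functions to which it applies. It extends to fractions with denominators $q^j-1$. By (c) and smooth proper base change, $\sigma(|F(k)|)=P_{1/t}(F)$. Therefore
$$P_t(Y)=\sigma\big(q^{-N_Y}|F(k)|\big)=\sigma\big(q^{-2N_Y}|Y(k)|\big).\tag{6}$$

**Lemma 1.** *The mass of the stable objects over $k$ is the same for all weights on no wall. This also holds with fixed determinant and trace zero.*

*Proof.* It suffices to cross one wall $\delta(\gamma)=0$ at a point $\alpha$ on no other wall. On one side, the stable objects are the $\alpha$-semistable ones with no subobject of class $\gamma$. On the other, they are the $\alpha$-semistable ones with no quotient of class $\gamma$. The $\alpha$-semistable objects have finite mass, so we compare the two excluded collections.

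These consist of the extensions $0\to U\to E\to V\to0$ and $0\to V\to E\to U\to0$ respectively, where $U$ has class $\gamma$ and $V$ is $\alpha$-semistable of the complementary class. The labels of $\gamma$ do not occur in $V$, so every invariant line subbundle of $V$ has $\delta<0$ at $\alpha$. By (2), there are no nonzero Higgs maps between any such $U$ and $V$, in either direction.

Hence the subobject in each extension is unique, and both groups $\mathbb H^0$ vanish. By (4) and (5), each pair $(U,V)$ contributes equally to the two collections. The determinant and trace conditions depend only on the pair. ∎

By (6) and Lemma 1, it remains to count $F(k)$ for small weights and $\Delta=1$.

## 4. The count

From now on the weights are small. We take $\Delta=1$, except in §4.3, where $\Delta=2$ is also allowed. In both cases a rank one class of degree $d$ has $\delta>0$ if $d\ge1$, and $\delta<0$ if $d\le0$.

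Give the symbols in (1) the arithmetic meanings
$$z=q^{-1},\qquad Z(x)=\zeta(zx),\qquad H=\frac{z^gJ}{1-z},$$
and define $\pi,A,B,C$ by the same formulas as before. By (c), $\sigma$ sends each of these to its namesake in §1. The line bundles of a given degree have mass
$$h=\frac J{q-1}=z^{1-g}H.$$
For any $\ell\in\mathbb Z$, the number of effective divisors of degree $\ell$ is
$$e_\ell=[x^0]\,Z(x)(zx)^{-\ell}.$$

A point of $F(k)$ is a stable graded Higgs bundle: $E=\bigoplus E_i$ with $\Phi(E_i)\subset E_{i+1}\otimes K(D)$, the grading being unique up to shift (cf. [Si]). Indeed, the pairs consisting of $\lambda$ and an isomorphism $(E,\Phi)\cong(E,\lambda\Phi)$ form an extension of $\mathbb G_m$ by $\mathbb G_m$. This extension splits, and its splittings are the gradings. Stable objects are indecomposable, so the ranks of the successive summands are $(3)$, $(1,2)$, $(2,1)$ or $(1,1,1)$, and the maps between successive summands are nonzero. The trace of $\Phi$ is automatically zero.

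### 4.1. A generating function

Split the class of $E$ into an ordered triple of rank one classes. This means choosing degrees $d_1+d_2+d_3=\Delta$ and a labelling $w\in S_3^n$, which gives the $i$-th class the label $w_i(p)$ at $p$. Let $L_i$ denote a line bundle in the $i$-th class.

For $i<j$, let $D_{ij}$ be the divisor of points with $w_i(p)>w_j(p)$. Put
$$r_{ij}=\deg D_{ij},\qquad \ell_{ij}=d_j-d_i+\kappa-r_{ij}.$$
Then $\mathcal P(L_i,L_j)=L_i^{-1}L_j(-D_{ij})$ and $\mathcal S(L_i,L_j)=\mathcal P(L_i,L_j)\otimes K(D)$. Consequently
$$\deg\mathcal S(L_i,L_j)=\ell_{ij},\quad\deg\mathcal P(L_i,L_j)=\ell_{ij}-\kappa,\quad-\chi(\mathcal P(L_j,L_i))=\ell_{ij}+1-g.$$

At one point, the permutations $123,213,132,312,231,321$ contribute the factors $1,a,b,ac,bc,abc$ to $a^{r_{12}}b^{r_{23}}c^{r_{13}}$. Eliminating $d_2$, we obtain
$$\sum_wa^{-\ell_{12}}b^{-\ell_{23}}c^{-\ell_{13}}=\frac{\big(1+(a+b)(1+c)+abc\big)^n}{(abc)^\kappa}\Big(\frac ba\Big)^{\Delta}\Big(\frac{a^2c}b\Big)^{d_1}\Big(\frac a{b^2c}\Big)^{d_3}.\tag{7}$$
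Sums of (7) over half-lines in $d_1$ and $d_3$ are products of two geometric series. Note also that $N-2\kappa=4g-4+n$.

### 4.2. Type (3)

Here $\Phi=0$. Call subbundles of ranks one and two *lines* and *planes*. Let $l$ and $f$ be the numbers of positive lines and positive planes of a parabolic bundle $E$. Both are finite, because $k$ is finite and the degrees are bounded below.

**Lemma 2.** *Every positive line lies in every positive plane. Moreover $(1-l)(1-f)$ is $1$ if $E$ is stable, and $0$ otherwise.*

*Proof.* If a positive line $L$ were not in a positive plane $G$, then (2) for $L\oplus G\to E$ would give $\delta(E)>0$.

If $E$ is stable, then $l=f=0$. Otherwise choose a positive subbundle $G$ with $\delta(G)$ maximal. Suppose $G'\ne G$ is positive and of the same rank. If both are lines, they span a plane with $\delta\ge\delta(G)+\delta(G')$, by (2). If both are planes, then (2) for $E/(G\cap G')\to E/G\oplus E/G'$ gives $\delta(G\cap G')\ge\delta(G)+\delta(G')$. Either case contradicts maximality. So $l=1$ or $f=1$. ∎

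Fix any determinant, and write
$$\langle\varphi\rangle=(q-1)q^{-N}\sum_E\frac{\varphi(E)}{|\operatorname{Aut}E|},$$
summed over all rank three bundles with full flags and this determinant. We compute the four terms of $\langle1-l-f+lf\rangle$.

Each fibre has $(1+q)(1+q+q^2)=q^3\pi$ full flags, so Siegel's formula gives
$$\langle1\rangle=\pi^nZ(z)Z(z^2).$$

Likewise, the rank two parabolic bundles with given determinant and two given distinct labels at each point have mass $q^{3g-3}(1+q)^nZ(z)/(q-1)$. A positive line has degree $d\ge1$. If its labels are $i(p)$, the exponent (3) of the corresponding extension is
$$1-3d+2g-2+\textstyle\sum_p(3-i(p)).$$
A positive plane has a quotient of degree $d\le0$. If the quotient has labels $i(p)$, the exponent is
$$3d-1+2g-2+\textstyle\sum_p(i(p)-1).$$
In both cases the sum over labels contributes $(1+q+q^2)^n$, and the choice of line bundle contributes $h$. By (5),
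$$\langle l+f\rangle=\pi^nHZ(z)\,z^{2g-2}\Big(\sum_{d\ge1}z^{3d-1}+\sum_{d\le0}z^{1-3d}\Big)=\pi^nHZ(z)\frac{z^{2g-1}(1+z)}{1-z^3}.$$

By Lemma 2, $lf$ counts filtrations of $E$ with successive quotients $L_1,L_2,L_3$ such that $d_1\ge1$ and $d_3\le0$. Apply (5) twice, and then (7) with $a=b=c=z$:
$$\langle lf\rangle=q^{-N}h^2\sum_{d_1\ge1,\ d_3\le0,\ w}q^{\ell_{12}+\ell_{23}+\ell_{13}+3-3g}=\pi^nH^2\frac{z^{3g-1}}{(1-z^2)^2}.$$

All these sums converge. So **there are $q^NC$ points of type (3) with any given determinant.**

### 4.3. Types (1,2) and (2,1)

An object of type $(1,2)$ is a sum $L_1\oplus V$ with a nonzero $\phi\in H^0(\mathcal S(L_1,V))$. Let $I\subset V$ be the line generated by $\phi$. The proper nonzero graded invariant subbundles are $V$, $L_1\oplus I$, and the lines of $V$.

Call the object *admissible* if $L_1$ and $V/I$ are positive. It is stable exactly when it is admissible and $V$ has no positive line.

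**Lemma 3.** *Unstable admissible objects are equivalent to objects of type $(1,2)$ with $L_1$ positive, equipped with a positive line $G\subset V$ such that $\phi$ is nonzero modulo $G$.*

*Proof.* An admissible object has $\delta(V)<0$, so by (2) $V$ has at most one positive line. That line differs from $I$, because $\delta(I)=-\delta(L_1)-\delta(V/I)<0$. Conversely, a positive line $G\ne I$ maps nontrivially to $V/I$, so $V/I$ is positive by (2). ∎

Fix any determinant. Put $(L_2,L_3)=(I,V/I)$ when counting admissible objects, and $(L_2,L_3)=(V/G,G)$ when counting the objects of Lemma 3. In both counts the only numerical conditions are $d_1,d_3\ge1$.

In both counts, the Higgs bundle $L_1\to L_2\otimes K(D)$ is specified by $L_1$ and an effective divisor of degree $\ell_{12}$. This gives $Je_{\ell_{12}}$ choices, each with automorphism group $k^\times$. The determinant then fixes $L_3$. Only the extension factor in (5) differs:

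* An admissible object is given by an extension $0\to L_2\to V\to L_3\to0$. The factor is $q^{\ell_{23}+1-g}$.
* An object of Lemma 3 is a graded Higgs extension with subobject $L_3$ and quotient $L_1\to L_2\otimes K(D)$. Its complex $\mathcal P(L_2,L_3)\to\mathcal S(L_1,L_3)$ is a nonzero map of line bundles. So $\mathbb H^0=0$, and $\dim\mathbb H^1$ is the length of the cokernel, namely $\ell_{13}-\ell_{23}+\kappa$.

The number of stable objects is therefore
$$T_\Delta=h\sum_{d_1,d_3\ge1,\ w}e_{\ell_{12}}\big(q^{\ell_{23}+1-g}-q^{\ell_{13}-\ell_{23}+\kappa}\big).$$
The sum is finite, since $e_{\ell_{12}}=0$ for $\ell_{12}<0$. Apply (7) with $(a,b,c)=(zx,z,1)$ to the first term, and with $(a,b,c)=(zx,z^{-1},z)$ to the second:
$$\begin{aligned}q^{-N}T_\Delta=[x^\kappa]\ HZ(x)\bigg(&\frac{z^{4g-4+n}x^{3-\Delta}(1+2z+2zx+z^2x)^n}{(1-zx^2)(1-x/z)}\\&-\frac{z^{3g-3}(z^2x)^{3-\Delta}(1+2z+2z^2x+z^3x)^n}{(1-z^4x^2)(1-z^2x)}\bigg).\end{aligned}$$

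The map $(E,\Phi)\mapsto(E^\vee(p_1),\Phi^{\mathsf T})$, with the annihilator flags, preserves slope stability. It identifies type $(2,1)$ in degree $1$ with type $(1,2)$ in degree $2$. So **there are $T_1+T_2=q^NB$ points of types (1,2) and (2,1) together, with any given determinant.**

### 4.4. Type (1,1,1)

Here $E=L_1\oplus L_2\oplus L_3$. The subbundles to test are $L_3$ and $L_2\oplus L_3$, so stability means $d_3\le0$ and $d_1\ge1$.

Given the degrees and $w$, an isomorphism class is specified by $L_2$ and the zero divisors $R_1,R_2$ of the two components of $\Phi$. These are arbitrary effective divisors of degrees $\ell_{12},\ell_{23}$. By (7) with $(a,b,c)=(zx,zy,1)$,
$$\sum_{d_1\ge1,\ d_3\le0,\ w}e_{\ell_{12}}e_{\ell_{23}}=q^NA.$$
So **there are $Jq^NA$ points of type (1,1,1) in $M$.**

The condition $\det E\cong\Lambda$ reads
$$L_2^3\cong\Lambda(R_1-R_2+D_{12}-D_{23}).$$
Let $\psi$ run over the characters of $\operatorname{Pic}(k)$ with $\psi^3=1$ and $\psi(p_1)=1$. By our choice of $k_1$, there are $3^{2g}$ of them, and all are trivial on $\Lambda$ and on the points of $D$. They all come from $k_1$ through the norm, which is surjective on $\operatorname{Pic}^0$. By orthogonality, the number of solutions $L_2$ is $\sum_\psi\psi(R_1)\bar\psi(R_2)$.

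The trivial character contributes $q^NA$. A nontrivial character contributes
$$\sum_{d_1\ge1,\ d_3\le0,\ w}[x^{\ell_{12}}]\mathcal L_\psi(x)\cdot[y^{\ell_{23}}]\mathcal L_{\bar\psi}(y).$$
A nonzero term has $\ell_{12},\ell_{23}\le2g-2$. These inequalities force $d_1\ge d_2\ge d_3$, hence $d_1\ge1$ and $d_3\le0$. So we may drop the restrictions on $d_1$ and $d_3$.

Given $\ell_{12}$, $\ell_{23}$ and $w$, the degrees $d_i$ are uniquely determined. They are integers exactly when
$$r_{23}-r_{12}\equiv\ell_{12}-\ell_{23}+1\pmod3.$$
The six permutations at $p_1$ contribute each of $-1,0,1$ to $r_{23}-r_{12}$ twice. So exactly $6^n/3$ labellings satisfy the congruence. Hence **the number of points of type (1,1,1) in $M^\Lambda$ is**
$$q^NA+2\cdot6^{n-1}\sum_{\psi\ne1}\mathcal L_\psi(1)\mathcal L_{\bar\psi}(1).$$

## 5. Proof of the theorem

Add the counts of §4. For $M$ there are $J$ possible determinants, so
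$$q^{-N-g}|F(k)|=z^gJ\,(A+B+C).$$
For $M^\Lambda$,
$$q^{-N}|F(k)|=A+B+C+2\cdot6^{n-1}z^N\sum_{\psi\ne1}\mathcal L_\psi(1)\mathcal L_{\bar\psi}(1).$$
Now apply (6). We have $\sigma(z^gJ)=(1+t)^{2g}$. For each of the $3^{2g}-1$ nontrivial characters, (c) gives
$$\sigma\big(z^N\mathcal L_\psi(1)\mathcal L_{\bar\psi}(1)\big)=t^{2N}(1+t^{-1})^{4g-4}=t^{12g-12+6n}(1+t)^{4g-4}.$$
This proves both formulas. ∎

**Remark.** Let $\Gamma$ be the 3-torsion subgroup of the Jacobian. Since $M=(M^\Lambda\times T^*\mathrm{Jac}\,X)/\Gamma$, the $\Gamma$-invariant part of $H^*(M^\Lambda,\mathbb Q)$ has Poincaré polynomial $P_t(M)/(1+t)^{2g}=A+B+C$. The last term of $P_t(M^\Lambda)$ is therefore the Poincaré polynomial of the non-invariant part. This recovers the final theorem of [GGM] as well.
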